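\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\HR}{H^{1,1}_\R}
\newcommand{\pair}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\genus}{\operatorname{genus}}

\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Invariant currents: a short proof]{Invariant currents for meromorphic maps
with small topological degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37F10, 32H50, 32U40}
\keywords{meromorphic maps, K\"ahler surfaces, Green currents, laminar currents}

\begin{document}

\begin{abstract}
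Let $f$ be a $1$-stable meromorphic self-map of a compact K\"ahler surface whose first
dynamical degree exceeds its topological degree. Diller, Dujardin and Guedj showed that the
normalized pullbacks of any K\"ahler form converge to a canonical invariant current, which is
laminar when the surface is projective. We give a short proof of this theorem and of its
analogue for pushforwards, using neither Lelong numbers nor volume estimates. Convergence
follows from compactness of quasiplurisubharmonic functions and H\"older continuity of the
roots of a polynomial. Laminarity follows from a count of Euler characteristics.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a compact connected K\"ahler surface and $f:X\dashrightarrow X$ a dominating
meromorphic map. Write $\lambda_2$ for the number of preimages of a generic point and
$\lambda_1$ for the exponential growth rate of $(f^n)^*$ on $\HR(X)$. We assume throughout
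that $f$ has \emph{small topological degree}, meaning $\lambda_2<\lambda_1$, and that $f$ is
\emph{$1$-stable}, meaning $(f^n)^*=(f^*)^n$ on $\HR(X)$ for all $n$. By \cite{DF}, the
operators $f^*$ and $f_*$ then have nef eigenclasses $\alpha^+$ and $\alpha^-$ for the
eigenvalue $\lambda_1$, each unique up to scale. We normalize them by
$\pair{\alpha^+}{\alpha^-}=1$.

The ergodic theory of $f$ begins with lifting these classes to invariant currents. This was
done for H\'enon maps in \cite{BS}, for maps of projective space in \cite{FS,Si}, and for
invertible surface maps in \cite{Ca,DF}. For smooth forms in the class $\alpha^+$ itself, see
\cite{DG,Ba}. Arbitrary K\"ahler forms are harder to handle when $\alpha^+$ is not a K\"ahler
class, because their pullbacks may have poles where those of $\alpha^+$ have none. Diller,
Dujardin and Guedj overcame this difficulty in \cite{DDG}. The purpose of this paper is to
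give a simpler proof of their result.

\medskip
\begin{center}$\diamond$\end{center}
\medskip

The main theorem is the following (Theorem 2 in the arXiv version of \cite{DDG}).

\begin{theo}\label{theo:plus}
The class $\alpha^+$ contains a positive closed current $T^+$ such that
$$
\lambda_1^{-n}(f^n)^*\omega\longrightarrow\pair{\omega}{\alpha^-}\,T^+
$$
for every smooth closed real $(1,1)$ form $\omega$. The coefficient is positive if $\omega$
is K\"ahler. We have $f^*T^+=\lambda_1T^+$, and $T^+$ has minimal singularities among the
positive closed currents in $\alpha^+$ with this invariance. If $X$ is projective, then $T^+$
is laminar and strongly approximable.
\end{theo}

The proof in \cite{DDG} first finds a positive current with bounded potentials in $\alpha^+$
and builds $T^+$ from it. It then sorts the indeterminacy points into two kinds and bounds the
Lelong numbers of $(f^n)^*\omega$, using \cite{Fa} and a push-pull formula. Finally it combines
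the volume estimates of \cite{Gu} with exponential integrability theorems along carefully
chosen subsequences. Volume estimates and Skoda's theorem remain the tools in recent related
work such as \cite{Ne}.

We replace all of this by one statement, which holds at \emph{every} indeterminacy point $p$:
$$
\lambda_1^{-k}\log\dist(f^k(\cdot),p)\longrightarrow0\quad\text{in }L^1(X).
$$
Here is the reason. By compactness, this sequence is bounded in $L^1$ for every $p\in X$,
uniformly in $p$. If $p$ is indeterminate, then $1$-stability makes $f^n$ finite over $p$. So
the pole of $\log\dist(f^n(\cdot),p)$ is dominated by $\lambda_2^n$ poles of the same kind,
and the bound improves itself by the factor $(\lambda_2/\lambda_1)^n$. Once this is known,
existence of $T^+$ and convergence towards it come from a single inequality between
potentials.

The same argument applies to pushforwards, which are treated in \cite{DDG} by a separate
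duality argument involving non-closed forms.

\begin{theo}\label{theo:minus}
The class $\alpha^-$ contains a positive closed current $T^-$ such that
$\lambda_1^{-n}(f^n)_*\omega\to\pair{\omega}{\alpha^+}T^-$ for every smooth closed real $(1,1)$
form $\omega$. We have $f_*T^-=\lambda_1T^-$, and $T^-$ has minimal singularities among the
positive closed currents in $\alpha^-$ with this invariance. If $X$ is projective, then $T^-$
is woven and strongly approximable.
\end{theo}

We never use the bounded potentials from which \cite{DDG} starts, but we recover them in a few
lines at the end.

\begin{theo}\label{theo:bounded}
Each of $\alpha^+$ and $\alpha^-$ contains a positive closed current with bounded potentials.
\end{theo}

All three theorems are due to \cite{DDG}, and several of our ingredients have precedents.
Lemma \ref{lem:apriori} is an estimate in the spirit of the d.s.h.\ functions of Dinh and
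Sibony \cite{DS1}. Inequalities of \L ojasiewicz type are a familiar tool in equidistribution
problems \cite{FS,DS2}. The factor $(\lambda_2/\lambda_1)^n$ and the splitting of an iterate
as $f^{n+k}$ both occur in \cite{DDG}, and our one-sided comparison of potentials descends
from \cite{Si}. What seems to be new is the self-improving bound described above.

As for laminarity, the genus of $f^{-n}(H)$, where $H$ is a hyperplane section, is estimated by
induction in \cite{Du1,DDG}; see also \cite{dT,LV}. In \cite{Du1,DDG} the genus and the
singularities are bounded separately, on a tower of desingularized graphs. We puncture the
curves instead, so that $f$ becomes a covering and one Euler characteristic controls both.

\medskip

Section \ref{sec:prelim} contains background and two lemmas on potentials. Theorem
\ref{theo:plus} is proved in Section \ref{sec:plus} and Theorem \ref{theo:minus} in Section
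\ref{sec:minus}. Like \cite{DDG}, we conclude with the geometric criterion of Dujardin and
Dinh. It is stated in \cite{Du1,Du2} for rational surfaces, so we include a proof for all
projective surfaces in Section \ref{sec:curves}. Section \ref{sec:bounded} proves Theorem
\ref{theo:bounded}.

\section{Meromorphic maps, cohomology, and potentials}\label{sec:prelim}

\subsection{Meromorphic maps}
Fix a K\"ahler form $\omega_X$ with $\int\omega_X^2=1$. We write $m(u)=\int u\,\omega_X^2$ and
$\norm{u}=m(|u|)$. The letter $C$ denotes a constant that may change from line to line.

For a dominating meromorphic map $h$ between compact surfaces, let $I_h$ be its indeterminacy
set and $I_h^-$ the set of points onto which it contracts a curve. These are the finite sets
over which the first and the second projection of the graph of $h$ have infinite fibers.

Let $\pi_1:\Gamma\to X$ be a composition of point blowups over $I_f$ such that
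$\pi_2=f\circ\pi_1$ is holomorphic. The operators $f^*=\pi_{1*}\pi_2^*$ and
$f_*=\pi_{2*}\pi_1^*$ act on smooth closed $(1,1)$ forms, and they act continuously on
positive closed $(1,1)$ currents \cite{Me,Si}. On $\HR(X)$ they are adjoint for the
intersection form $\pair{\cdot}{\cdot}$. On functions they are given almost everywhere by
$$
f^*u=u\circ f,\qquad f_*u(y)=\sum_{f(x)=y}u(x),
$$
and they commute with $dd^c$ on quasiplurisubharmonic (qpsh) functions. Inequalities between
functions are understood almost everywhere.

\subsection{Action on cohomology}
We use two standard facts, which are also the starting point of \cite{DDG}. The first is the
geometric meaning of $1$-stability (\cite{FS}, \cite[Proposition 1.13 and Theorem 1.14]{DF}):
\begin{equation}\label{eq:stable}
I_{f^k}\cap I^-_{f^n}=\emptyset\qquad\text{for all }k,n\geq1 .
\end{equation}
The second is the spectral gap.

\begin{thm}[{\cite[Theorem 5.1]{DF}}]\label{thm:spectral}
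If $f$ is $1$-stable and $\lambda_2<\lambda_1^2$, then $\lambda_1$ is a simple eigenvalue of
$f^*$ and of $f_*$ on $\HR(X)$, with nef eigenvectors $\alpha^+$ and $\alpha^-$. All other
eigenvalues have modulus at most $\sqrt{\lambda_2}$.
\end{thm}

Being nonzero and nef, $\alpha^\pm$ pair positively with every K\"ahler class. Note also that
$(f^*)^n\omega=(f^n)^*\omega$ and $(f_*)^n\omega=(f^n)_*\omega$ as currents, for every smooth
closed $(1,1)$ form $\omega$. Indeed, for K\"ahler $\omega$ each difference is a positive
current carried by a curve, and its mass is zero by $1$-stability.

\subsection{Potentials}
To treat both directions at once, we let $(P,\delta,J,\alpha,\beta)$ denote either
$$
\bigl(\lambda_1^{-1}f^*,\ 1/\lambda_1,\ I_f,\ \alpha^+,\ \alpha^-\bigr)
\qquad\text{or}\qquad
\bigl(\lambda_1^{-1}f_*,\ \lambda_2/\lambda_1,\ I_f^-,\ \alpha^-,\ \alpha^+\bigr).
$$
In both cases $P$ preserves inequalities between functions, and $P1=\delta<1$.

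Identify $\HR(X)$ with a space $\Theta$ of smooth closed forms containing $\omega_X$, and fix a
norm $|\cdot|$ on it. Let $A:\Theta\to\Theta$ be the action of $P$ on cohomology. By Theorem
\ref{thm:spectral}, $A^n$ converges exponentially fast to the projection
$\Pi\theta=\pair{\theta}{\beta}\alpha$. The $dd^c$-lemma gives a linear map
$\gamma:\Theta\to L^1(X)$ with
$$
P\theta=A\theta+dd^c\gamma(\theta),\qquad m(\gamma(\theta))=0 .
$$
Iterating, we obtain
\begin{equation}\label{eq:Gn}
P^n\theta=A^n\theta+dd^cG_n\theta,\qquad\text{where}\quad
G_n\theta=\sum_{k=0}^{n-1}P^k\gamma(A^{n-1-k}\theta).
\end{equation}
Splitting the sum gives
\begin{equation}\label{eq:cocycle}
G_{n+k}\theta=G_k(A^n\theta)+P^kG_n\theta .
\end{equation}

A qpsh function $u$ is \emph{$\theta$-psh} if $\theta+dd^cu\geq0$. The only result of
pluripotential theory that we need is compactness: on a compact connected K\"ahler manifold
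$(Y,\Omega)$, the $\Omega$-psh functions with supremum $0$ form a compact subset of $L^1(Y)$
(see e.g.\ \cite{GZ}).

\begin{lem}\label{lem:apriori}
Let $\theta\in\Theta$ and let $u$ be $\theta$-psh. Then $u_n=G_n\theta+P^nu$ is
$A^n\theta$-psh, and
$$
\norm{u_n}+|\sup u_n|\leq C\,(|\theta|+|m(u)|),
$$
with $C$ independent of $n$, $\theta$ and $u$.
\end{lem}

\begin{proof}
The first claim holds because $A^n\theta+dd^cu_n=P^n(\theta+dd^cu)\geq0$. Put $v=u-\sup u$.
Compactness, applied to $v$ on $X$ and to $v\circ\pi_1$, $v\circ\pi_2$ on $\Gamma$, gives
$\norm{v}+\norm{Pv}\leq C|\theta|$. Hence
$$
|m(Pu)-\delta m(u)|=|m(Pv)-\delta m(v)|\leq C|\theta| .
$$
We may apply this to each $u_n$, since $|A^n\theta|\leq C|\theta|$. As
$u_{n+1}=\gamma(A^n\theta)+Pu_n$, we find $|m(u_{n+1})|\leq\delta|m(u_n)|+C|\theta|$. Thus
$|m(u_n)|\leq|m(u)|+C|\theta|$. Together with $\norm{u_n-\sup u_n}\leq C|\theta|$, this proves
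the lemma.
\end{proof}

For $q\in X$ and for measurable $\varphi\geq0$, set
$$
\ell_q=\log^+\frac1{\dist(\cdot,q)},\qquad N(\varphi)=\limsup_{k\to\infty}\norm{P^k\varphi}.
$$
The functional $N$ is increasing and sublinear. It vanishes on constants, and
$N(P\varphi)=N(\varphi)$.

\begin{cor}\label{cor:M}
The number $M=\sup_{q\in X}N(\ell_q)$ is finite.
\end{cor}

\begin{proof}
Cut off $\log|z-z(q)|$ in the charts of a finite atlas. This gives a constant $K$ and, for each
$q$, a $K\omega_X$-psh function $v_q$ with $|v_q+\ell_q|\leq K$. Apply Lemma \ref{lem:apriori}
with $\theta=K\omega_X$ to $u=v_q$ and to $u=0$. Subtracting, we see that $\norm{P^kv_q}$ is
bounded independently of $k$ and $q$.
\end{proof}

The last lemma of this section involves no dynamics.

\begin{lem}\label{lem:blowup}
Let $\mu:Y\to X$ be a composition of point blowups over a finite set $F\subset X$, and $\eta$ a
smooth closed real $(1,1)$ form on $Y$. If $\mu_*\eta=\theta+dd^cw$ with $\theta$ smooth, then
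$|w|\leq C(1+\sum_{p\in F}\ell_p)$.
\end{lem}

\begin{proof}
The class of $\eta-\mu^*\theta$ is killed by $\mu_*$, so it is a combination $\sum a_iE_i$ of
exceptional curves. Let $s_i$ be a section with divisor $E_i$ of a Hermitian line bundle. By
the Poincar\'e--Lelong formula and the $dd^c$-lemma,
$$
\eta-\mu^*\theta=\sum a_i[E_i]+dd^c\Bigl(\rho-\sum a_i\log|s_i|\Bigr)
$$
with $\rho$ smooth. Pushing forward shows that $w\circ\mu+\sum a_i\log|s_i|$ is bounded. It
remains to note that $\dist(\mu(y),\mu(E_i))\leq C\dist(y,E_i)\leq C|s_i(y)|$.
\end{proof}

\section{The current $T^+$}\label{sec:plus}

In this section $P=\lambda_1^{-1}f^*$ and $J=I_f$.

\subsection{Poles at indeterminacy points}

\begin{lem}\label{lem:poles}
The following hold.
\begin{enumerate}
\item[(a)] $|\gamma(\theta)|\leq C|\theta|\,(1+\sum_{p\in J}\ell_p)$ for all $\theta\in\Theta$.
\item[(b)] For $p\in J$ and $n\geq1$, there are a constant $C_n$ and $\lambda_2^n$ points $q_j$,
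not necessarily distinct, such that $P^n\ell_p\leq C_n+\lambda_1^{-n}\sum_j\ell_{q_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{lem:blowup} with $\mu=\pi_1$ and $\eta=\pi_2^*\theta$, as $\theta$
runs through a basis of $\Theta$.

For (b), let $Z\subset X\times X$ be the graph of $f^n$. By \eqref{eq:stable}, the fiber of $Z$
over $p$ under the second projection is a finite set $\{(x_i,p)\}$. Choose disjoint small
coordinate balls $B_i$ centered at the $x_i$, and then a much smaller ball $B$ centered at $p$.
The part of $Z$ over $B$ is the union of the sets $Z_i=Z\cap(B_i\times B)$. Each $Z_i\to B$ is a
branched covering of some degree $e_i$, and $\sum e_i=\lambda_2^n$.

Let $\xi$ be a coordinate function on $B_i$. Taking symmetric functions of $\xi$ over the
fibers, we get an equation
$$
\xi(x)^{e_i}+a_1(y)\,\xi(x)^{e_i-1}+\dots+a_{e_i}(y)=0\qquad\text{for }(x,y)\in Z_i,
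$$
where the $a_j$ are bounded holomorphic functions on $B$ vanishing at $p$. Therefore
$\dist(x,x_i)^{e_i}\leq C_n\dist(y,p)$ on $Z_i$. Since $\ell_p$ is bounded outside $B$, we obtain
$\ell_p\circ f^n\leq C_n+\sum e_i\ell_{x_i}$ on all of $X$. Now divide by $\lambda_1^n$.
\end{proof}

\begin{prop}\label{prop:key}
For every $p\in J$, we have $P^k\ell_p\to0$ in $L^1(X)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:poles}(b) and Corollary \ref{cor:M},
$$
N(\ell_p)=N(P^n\ell_p)\leq(\lambda_2/\lambda_1)^nM
$$
for every $n$. Hence $N(\ell_p)=0$.
\end{proof}

\subsection{Construction of $T^+$}\label{subs:construction}

\begin{thm}\label{thm:cv}
There is a positive closed current $T=\alpha+dd^cg$ with $PT=T$ such that
$P^n\omega\to\pair{\omega}{\beta}T$ for every smooth closed real $(1,1)$ form $\omega$. If
$S=\alpha+dd^cv$ is positive and $PS=S$, then $v-g$ is bounded above.
\end{thm}

\begin{proof}
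We first claim that
\begin{equation}\label{eq:kernel}
G_n\theta\to0\ \text{ in }L^1(X)\qquad\text{whenever }\Pi\theta=0 .
\end{equation}
By Lemma \ref{lem:poles}(a) and Proposition \ref{prop:key}, there are $\varepsilon_k\to0$ with
$\norm{P^k\gamma(\theta')}\leq\varepsilon_k|\theta'|$ for all $\theta'\in\Theta$. So
$\norm{G_n\theta}\leq\sum_{k<n}\varepsilon_k|A^{n-1-k}\theta|$. This tends to $0$ because
$\sum_j|A^j\theta|<\infty$.

Now let $u_n=G_n\omega_X$. By Lemma \ref{lem:apriori}, this sequence is relatively compact in
$L^1(X)$ and uniformly bounded above. Hence \eqref{eq:cocycle} gives
$$
u_{n+k}\leq G_k(A^n\omega_X)+C\delta^k .
$$
Let $u$ be a cluster value of $(u_n)$. Fixing $k$ and letting $n\to\infty$ along a suitable
subsequence, we get
$$
u\leq G_k(\Pi\omega_X)+C\delta^k=u_k-G_k(\omega_X-\Pi\omega_X)+C\delta^k .
$$
By \eqref{eq:kernel}, the last two terms tend to $0$ as $k\to\infty$. Thus $u\leq u'$ for every
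cluster value $u'$. By symmetry $u=u'$, so $(u_n)$ converges.

Since $\Pi\omega_X$ is a positive multiple of $\alpha$, it follows from \eqref{eq:kernel} that
$G_n\alpha$ has a limit $g$, and then that $G_n\theta\to\pair{\theta}{\beta}g$ for all
$\theta\in\Theta$. Set $T=\alpha+dd^cg$. By \eqref{eq:Gn}, $P^n\theta\to\pair{\theta}{\beta}T$.
Any smooth closed real $(1,1)$ form can be written $\theta+dd^c\rho$ with $\rho$ smooth, and
$|P^n\rho|\leq\delta^n\sup|\rho|$. This proves the convergence in general. Taking
$\omega=\omega_X$ shows that $T\geq0$, and $PT=T$ by continuity of $P$.

The last assertion is proved as in \cite{FS,Si}. Invariance of $S$ means that
$\gamma(\alpha)+Pv-v$ is constant. As $P1=\delta\neq1$, we can make this constant zero by adding
a constant to $v$. Then $v=G_n\alpha+P^nv\leq G_n\alpha+\delta^n\sup v$, and in the limit
$v\leq g$.
\end{proof}

With $T^+=T$, this proves Theorem \ref{theo:plus} up to its last sentence. By Theorem
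\ref{thm:spectral}, any nonzero positive closed $S$ with $f^*S=\lambda_1S$ can be rescaled to
lie in $\alpha^+$, so the comparison covers all such currents.

The following consequence is obtained by the usual averaging argument \cite{RS,Si}.

\begin{cor}\label{cor:hyper}
Suppose $X\subset\cp^r$, and let $c=\pair{\omega_{FS}|_X}{\beta}>0$. Then
$\lambda_1^{-n}(f^n)^*[H]\to cT$ for almost every hyperplane section $H$.
\end{cor}

\begin{proof}
Write $[H]=\omega_{FS}|_X+dd^c\psi_H$, where $\psi_H(x)=\log\frac{|L(x)|}{|L|\,|x|}\leq0$ and
$L$ is a linear form defining $H$. Then
$\lambda_1^{-n}(f^n)^*[H]=P^n(\omega_{FS}|_X)+dd^cP^n\psi_H$. By unitary invariance,
$\int\psi_H(x)\,dH$ is a finite constant independent of $x$. So
$\int\norm{P^n\psi_H}\,dH=C\delta^n$, and $\sum_n\norm{P^n\psi_H}<\infty$ for almost every $H$.
\end{proof}

\subsection{Laminarity of $T^+$}
A positive $(1,1)$ current is \emph{woven} if it is an integral $\int[\Delta]\,d\nu(\Delta)$
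over a family of holomorphic disks. It is \emph{laminar} if the family can be chosen so that no
two disks have an isolated intersection point. Following \cite{Du2,DDG}, a laminar current is
\emph{strongly approximable} if it is a limit of currents $d_n^{-1}[C_n]$, where the $C_n$ are
compact curves with
\begin{equation}\label{eq:strong}
\genus(C_n)+\sum_{x\in\operatorname{Sing}C_n}n_x(C_n)=O(d_n).
\end{equation}
Here $\genus$ is the geometric genus and $n_x$ is the number of local branches at $x$. For woven
currents the sum is omitted. We use the criterion of \cite{Du1,Di} in the following form, which
is proved in Section \ref{sec:curves}.

\begin{prop}\label{prop:criterion}
Let $X$ be projective, and let $\iota_n:\widehat S_n\to X$ be nonconstant holomorphic maps from
compact Riemann surfaces. Suppose that $d_n^{-1}\iota_{n*}[\widehat S_n]\to T$ for some $d_n>0$.
Let $S_n\subset\widehat S_n$ be the complement of a finite set, with $\chi(S_n)\geq-Cd_n$. Then
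$T$ is woven. If each $\iota_n$ is injective on $S_n$, then $T$ is laminar.
\end{prop}

\begin{proof}[End of the proof of Theorem \ref{theo:plus}]
Choose a curve $D\subset X$ and a Zariski open set $U\subset X\setminus I_f$ such that
$f:U\to X\setminus D$ is an unramified covering of degree $\lambda_2$. Put $U_0=X$ and
$U_{n+1}=\{x\in U:f(x)\in U_n\}$. Then $U_n$ is Zariski open and dense, and $f^n$ is a local
biholomorphism on it.

Take a smooth hyperplane section $H$ satisfying Corollary \ref{cor:hyper}, and let
$S_n=\{x\in U_n:f^n(x)\in H\}$. For almost every $H$, and for all $n$, we also have the
following.
\begin{itemize}
\item[-] The smooth curve $S_n$ is irreducible, by Bertini's theorem.
\item[-] The divisor $(f^n)^*H$ contains no curve lying in $D\cup(X\setminus U_n)$. For this it
suffices that $H$ avoid the image under $f^n$ of one general point of each such curve.
\end{itemize}
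Hence $(f^n)^*H$ is the reduced curve $C_n=\overline{S_n}$, and
$\#(S_n\cap D)\leq\pair{C_n}{D}\leq C\lambda_1^n$.

The map $f:S_{n+1}\to S_n\setminus D$ is an unramified covering of degree $\lambda_2$, so
$$
-\chi(S_{n+1})=\lambda_2\bigl(-\chi(S_n)+\#(S_n\cap D)\bigr)
\leq-\lambda_2\,\chi(S_n)+C\lambda_1^n .
$$
Since $\lambda_2<\lambda_1$, we conclude that $-\chi(S_n)\leq C\lambda_1^n$. Proposition
\ref{prop:criterion}, applied to the normalizations of the $C_n$, shows that $T^+$ is laminar.
Finally, each branch of $C_n$ at a singular point is a puncture of $S_n$. So the left side of
\eqref{eq:strong} is at most $2-\chi(S_n)=O(\lambda_1^n)$.
\end{proof}

\section{The current $T^-$}\label{sec:minus}

Now let $P=\lambda_1^{-1}f_*$ and $J=I_f^-$.

\subsection{Construction of $T^-$}
Section \ref{sec:prelim} was written for both operators. Proposition \ref{prop:key}, Theorem
\ref{thm:cv} and Corollary \ref{cor:hyper} use nothing else except Lemma \ref{lem:poles}. They
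therefore hold for pushforwards, with $T^-=T$, once we have the following.

\begin{lem}\label{lem:polesminus}
Assertions (a) and (b) of Lemma \ref{lem:poles} hold for $P=\lambda_1^{-1}f_*$ and $J=I_f^-$.
\end{lem}

\begin{proof}
We begin with (b). If $p\in I_f^-$, then by \eqref{eq:stable} the map $f^n$ is holomorphic,
hence Lipschitz, near $p$. Thus $\ell_p\leq C_n+\ell_q\circ f^n$ on $X$, where $q=f^n(p)$.
Summing over preimages gives $(f^n)_*\ell_p\leq\lambda_2^n(C_n+\ell_q)$, as required.

For (a) we factor $f$ as in \cite{BFJ,DDG}. There is a composition $\mu:Y\to X$ of point blowups
over $I_f^-$ such that $h=\mu^{-1}\circ f$ contracts no curve. Indeed, blowing up the image of a
contracted curve lowers the order of vanishing of the Jacobian along that curve and creates no
new contracted curves. So this can be done only finitely many times.

The graph of $h$ has finite fibers over $Y$. Given $\theta\in\Theta$ and $y\in Y$, we can
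therefore choose a smooth function $\rho$ on $X$ with $\theta=dd^c\rho$ near the finitely many
points of $X$ lying over $y$. Then $h_*\theta=dd^ch_*\rho$ near $y$, and $h_*\rho$ is bounded.
It follows that $h_*\theta=\eta+dd^cv$ on $Y$, with $\eta$ smooth and $v$ bounded. Hence
$f_*\theta=\mu_*\eta+dd^c(v\circ\mu^{-1})$, and Lemma \ref{lem:blowup}, applied for $\theta$ in
a basis of $\Theta$, gives (a).
\end{proof}

\subsection{$T^-$ is woven}
Suppose that $X$ is projective. Take a smooth hyperplane section $H$ that avoids the countable
set $\bigcup_nI_{f^n}$ and satisfies $\lambda_1^{-n}(f^n)_*[H]\to cT^-$. Proposition
\ref{prop:criterion} applies with $S_n=\widehat S_n=H$, $\iota_n=f^n|_H$ and $d_n=\lambda_1^n$.
So $T^-$ is woven. It is strongly approximable because $(f^n)_*[H]$ is a multiple of $[f^n(H)]$
and $\genus f^n(H)\leq\genus H$. This completes the proof of Theorem \ref{theo:minus}. \qed

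\section{Limits of punctured curves}\label{sec:curves}

We prove Proposition \ref{prop:criterion} by the subdivision method of \cite{BLS,Ca,Du1,Di}. No
dynamics is involved. Embed $X$ in $\cp^r$, put $T_n=d_n^{-1}\iota_{n*}[\widehat S_n]$, and
measure areas on $\widehat S_n$ with $d_n^{-1}\iota_n^*\omega_{FS}$. The total areas are
bounded.

\medskip\noindent\emph{Step 1: choosing a projection.}
Lifting by tangent lines carries the area measures to measures $\sigma_n$ on the compact space
$\cp(TX)$. After extraction, $\sigma_n\to\sigma$. Given homogeneous coordinates $x_0,\dots,x_r$,
let $z=x_1/x_0$, and let $\Sigma\subset\cp(TX)$ be the closed set where $x_0=0$ or
$x_0\,dx_1-x_1\,dx_0=0$. A given tangent line lies in $\Sigma$ only for a null set of coordinate
systems. By Fubini's theorem we may thus assume $\sigma(\Sigma)=0$. We may also assume that
$X\cap\{x_0=x_1=0\}$ is finite, that each $z_n=z\circ\iota_n$ is nonconstant, and that no
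$\iota_n(\widehat S_n)$ lies in a hyperplane $\{x_i=0\}$ or $\{x_i=x_j\}$.

Let $\kappa$ be the spherical probability measure on $\cp^1$, viewed as an area form. Given
$\varepsilon>0$, take a neighborhood $V$ of $\Sigma$ with $\sigma(\overline V)<\varepsilon$. On
tangent lines outside $V$ we have $\omega_{FS}\leq C_\varepsilon z^*\kappa$, by compactness. So
for any Borel sets $E_n\subset\widehat S_n$,
\begin{equation}\label{eq:area}
\limsup_n\operatorname{area}(E_n)\leq
\varepsilon+C_\varepsilon\limsup_n d_n^{-1}\int_{E_n}z_n^*\kappa .
\end{equation}

\noindent\emph{Step 2: counting disks.}
Remove from $S_n$ the $O(d_n)$ points where some $x_i$ or $x_i-x_j$ vanishes. We still have
$\chi(S_n)\geq-Cd_n$. The degree $e_n$ of $z_n$ is also $O(d_n)$.

Let $Q\subset\C$ be an open dyadic square of generation $k\geq0$, that is, of side $2^{-k}$.
Call a component of $z_n^{-1}(Q)$ \emph{good} if it lies in $S_n$ and has degree $1$ over $Q$.
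A bad component of degree $1$ contains a puncture. A component of degree $e\geq2$ contains at
least $e-1\geq e/2$ critical points, counted with multiplicity. By the Riemann--Hurwitz formula,
the total degree of the bad components over all squares of generation $k$ is at most
$$
2\bigl(2e_n-\chi(\widehat S_n)\bigr)+\#(\widehat S_n\setminus S_n)\leq4e_n-2\chi(S_n)\leq Cd_n .
$$
Hence these bad components have total $z_n^*\kappa$-measure at most $C4^{-k}d_n$.

\medskip\noindent\emph{Step 3: passing to the limit.}
Two good components, of any generations, are nested or disjoint. So the maximal ones are pairwise
disjoint. A maximal good component over $Q$ defines a map $\phi=\iota_n\circ z_n^{-1}:Q\to X$
along which every ratio $x_i/x_j$, $i\neq j$, omits $0$, $1$ and $\infty$. By Montel's theorem,
all such maps lie in a compact subset of $\operatorname{Hol}(Q,X)$. (Extract so that all ratios
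converge, and use the chart $x_j\neq0$ for which $|x_j|$ is largest at the center of $Q$.)

Let $\nu_{n,Q}$ be $d_n^{-1}$ times the sum of the Dirac masses at these maps. Its mass is at
most $e_n/d_n$. After a diagonal extraction, $\nu_{n,Q}\to\nu_Q$ for every $Q$. We claim that
\begin{equation}\label{eq:rep}
T=\sum_Q\int\phi_*[Q]\,d\nu_Q(\phi).
\end{equation}
Fix $k$ and a compact subset $K$ of the union of the squares of generation $k$. Consider the
finite sum
$$
R_n=\sum_{\operatorname{gen}Q\leq k}\int\phi_*[Q\cap K]\,d\nu_{n,Q}(\phi).
$$
Each $Q\cap K$ here is compact, so the integrands are continuous in $\phi$. Thus $R_n$ converges
to the current $R$ defined in the same way by the $\nu_Q$. Moreover $T_n-R_n$ is the part of
$T_n$ coming from a set $E_n\subset\widehat S_n$, and by Step 2,
$$
d_n^{-1}\int_{E_n}z_n^*\kappa\leq C\bigl(4^{-k}+\kappa(\cp^1\setminus K)\bigr).
$$
By \eqref{eq:area}, $T-R$ is a positive current of mass at most
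$\varepsilon+CC_\varepsilon(4^{-k}+\kappa(\cp^1\setminus K))$. Let $K$ exhaust the squares of
generation $k$, then let $k\to\infty$, and finally $\varepsilon\to0$. This gives \eqref{eq:rep}.

\medskip\noindent\emph{Step 4: the limit disks.}
Let $\phi\in\operatorname{supp}\nu_Q$. Then $\phi$ is a limit of maps
$\phi_n\in\operatorname{supp}\nu_{n,Q}$, so $x_1=t\,x_0$ at $\phi(t)$. By Hurwitz's theorem,
$x_0$ vanishes either everywhere or nowhere along $\phi$. In the first case $\phi$ takes values
in a finite set and contributes nothing to \eqref{eq:rep}. In the second case $z(\phi(t))=t$, so
$\phi(Q)$ is an embedded disk. Thus $T$ is woven.

Suppose that each $\iota_n$ is injective on $S_n$, and that two limit disks $\phi=\lim\phi_n$
and $\psi=\lim\psi_n$ meet. They do so at a point $\phi(t)=\psi(t)$, near which $z$ is part of a
coordinate system $(z,w)$. The images of $\phi_n$ and $\psi_n$ are equal or disjoint. So near
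$t$, the function $w\circ\phi_n-w\circ\psi_n$ vanishes everywhere or nowhere. By Hurwitz's
theorem, $\phi=\psi$ near $t$. Hence the intersection is not isolated, and $T$ is laminar. \qed

\section{Bounded potentials}\label{sec:bounded}

We prove Theorem \ref{theo:bounded} by the truncation argument of \cite{DDG}, which becomes
short in the present notation. Let $P$ be either operator and $\theta_n=A^n\omega_X$. Let
$W\Subset W'$ be unions of disjoint small balls centered at the points of $J$. As $(\theta_n)$
is bounded in $\Theta$, there is a constant $K$ such that, for all $n$,
\begin{itemize}
\item[-] $\theta_n=dd^c\rho_n$ on $W'$, with $|\rho_n|\leq K$;
\item[-] $|\gamma(\theta_n)|\leq K$ outside $W$, by Lemmas \ref{lem:poles} and
\ref{lem:polesminus};
\item[-] every $\theta_n$-psh function with nonpositive mean is at most $K$.
\end{itemize}
Put $R=4K/(1-\delta)$. We construct $\theta_n$-psh functions $\varphi_n$ with
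$-R\leq\varphi_n\leq0$, starting from $\varphi_0=0$.

Given $\varphi_n$, the function $\psi=\gamma(\theta_n)+P\varphi_n$ is $\theta_{n+1}$-psh. It
satisfies $\psi\leq K$ on $X$ and $\psi\geq-K-\delta R$ outside $W$. On $W'$, replace $\psi$ by
$\max(\psi,-\rho_{n+1}-2K-\delta R)$. This changes nothing outside $W$, so the result is again
$\theta_{n+1}$-psh, and its values lie in $[-3K-\delta R,K]$. Subtracting $K$ gives
$\varphi_{n+1}$.

Any cluster value of $(\varphi_n)$ is a bounded $\Pi\omega_X$-psh function. Since $\Pi\omega_X$
is a positive multiple of $\alpha$, the theorem follows. \qed

\begin{thebibliography}{DDG}

\bibitem[Ba]{Ba} T. Bayraktar, \emph{Green currents for meromorphic maps of compact K\"ahler
manifolds}, J. Geom. Anal. 23 (2013); arXiv:1107.3063.

\bibitem[BLS]{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of
$\C^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. 112 (1993).

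\bibitem[BS]{BS} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$:
currents, equilibrium measure and hyperbolicity}, Invent. Math. 103 (1991).

\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree growth of meromorphic
surface maps}, Duke Math. J. 141 (2008).

\bibitem[Ca]{Ca} S. Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. 187
(2001).

\bibitem[dT]{dT} H. de Th\'elin, \emph{Un ph\'enom\`ene de concentration de genre}, Math. Ann.
332 (2005).

\bibitem[DDG]{DDG} J. Diller, R. Dujardin and V. Guedj, \emph{Dynamics of meromorphic maps with
small topological degree I: from cohomology to currents}, Indiana Univ. Math. J. 59 (2010);
arXiv:0803.0955.

\bibitem[DF]{DF} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. 123 (2001).

\bibitem[DG]{DG} J. Diller and V. Guedj, \emph{Regularity of dynamical Green's functions},
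Trans. Amer. Math. Soc. 361 (2009).

\bibitem[Di]{Di} T.-C. Dinh, \emph{Suites d'applications m\'eromorphes multivalu\'ees et
courants laminaires}, J. Geom. Anal. 15 (2005).

\bibitem[DS1]{DS1} T.-C. Dinh and N. Sibony, \emph{Distribution des valeurs de transformations
m\'eromorphes et applications}, Comment. Math. Helv. 81 (2006).

\bibitem[DS2]{DS2} T.-C. Dinh and N. Sibony, \emph{Equidistribution towards the Green current
for holomorphic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[Du1]{Du1} R. Dujardin, \emph{Laminar currents in $\cp^2$}, Math. Ann. 325 (2003).

\bibitem[Du2]{Du2} R. Dujardin, \emph{Laminar currents and birational dynamics}, Duke Math. J.
131 (2006).

\bibitem[Fa]{Fa} C. Favre, \emph{Note on pull-back and Lelong number of currents}, Bull. Soc.
Math. France 127 (1999).

\bibitem[FS]{FS} J. E. Forn\ae ss and N. Sibony, \emph{Complex dynamics in higher dimension II},
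in Modern methods in complex analysis, Ann. of Math. Stud. 137 (1995).

\bibitem[Gu]{Gu} V. Guedj, \emph{Decay of volumes under iteration of meromorphic mappings}, Ann.
Inst. Fourier 54 (2004).

\bibitem[GZ]{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler
manifolds}, J. Geom. Anal. 15 (2005).

\bibitem[LV]{LV} M. Luo and M. Vergamini, \emph{Geometric structure of Green currents for
holomorphic correspondences on projective surfaces}, arXiv:2611.15554.

\bibitem[Me]{Me} M. M\'eo, \emph{Image inverse d'un courant positif ferm\'e par une application
analytique surjective}, C. R. Acad. Sci. Paris 322 (1996).

\bibitem[Ne]{Ne} A. Nerri\`ere, \emph{Random products of birational maps: equidistribution of
preimages of curves}, arXiv:2605.19803.

\bibitem[RS]{RS} A. Russakovskii and B. Shiffman, \emph{Value distribution for sequences of
rational mappings and complex dynamics}, Indiana Univ. Math. J. 46 (1997).

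\bibitem[Si]{Si} N. Sibony, \emph{Dynamique des applications rationnelles de $\cp^k$}, Panor.
Synth\`eses 8 (1999).

\end{thebibliography}
\end{document}
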